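\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{LeABC}{Lemma}
\renewcommand{\theLeABC}{\Alph{LeABC}}
\newtheorem{ThmABC}[LeABC]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}

\newcommand{\BBB}{\mathcal{B}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\XXX}{\mathcal{X}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\One}{\mathbf{1}}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\qc}{qc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ann}{Ann}
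\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Cohomological support on finite flat affine groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lau's theorem that the Balmer spectrum of perfect
complexes on a finite locally free groupoid of affine schemes is the
homogeneous spectrum of its cohomology ring.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\XXX$ be an algebraic stack with cohomology ring
$R_\XXX=H^*(\XXX,\OOO_\XXX)$. The prime tensor ideals of the category
$\Perf(\XXX)$ of perfect complexes are related to the homogeneous prime ideals
of $R_\XXX$ by Balmer's comparison map
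\[
\rho_\XXX\colon\Spc(\Perf(\XXX))\to\Spec^h(R_\XXX).
\]
As in \cite[Tag 0DUL]{stacks-project}, we call $\XXX$ well-nigh affine if it
receives a surjective finite locally free morphism from an affine scheme
$\Spec A$. This note contains a simpler proof of the main theorem of
\cite{Lau:Groupoids}.

\begin{ThmABC}[Lau]
\label{Th:Main}
The map $\rho_\XXX$ is a homeomorphism whenever $\XXX$ is well-nigh affine.
\end{ThmABC}

\subsubsection*{Related results}

The theorem was known earlier for affine schemes
\cite{Hopkins,Neeman,Thomason}, for finite groups and finite group schemes over
a field \cite{BCR,FP,BIKP}, for tame stacks \cite{Hall}, for finite groups
acting on a ring \cite{Lau:DM}, and for finite flat group schemes over a
noetherian ring \cite{BBIKP}. Two deep results enter the proof in
\cite{Lau:Groupoids}, and we use the same two: the case of a finite group
scheme over a field, and van der Kallen's finite generation theorem for the
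cohomology of $\GL_d$. They are stated in \S\ref{Se:Inputs}. What we simplify
is the passage from these results to Theorem \ref{Th:Main}.

\subsubsection*{Outline of the proof}

By approximation we may assume that $\XXX$ is of finite type over a noetherian
ring. Let $V(M)\subseteq\Spec^h(R_\XXX)$ be the zero set of the annihilator of
a perfect complex $M$. We show directly that every prime tensor ideal $\PPP$ is
given by
\begin{equation}
\label{Eq:Formula}
\PPP=\{M\in\Perf(\XXX)\mid\rho_\XXX(\PPP)\notin V(M)\}.
\end{equation}
This determines the points and the topology of the Balmer spectrum at the same
time. The first step is the following lifting property.

\begin{LeABC}
\label{Le:Lift}
Let $\XXX$ be well-nigh affine and of finite type over a noetherian ring, and
let $\ZZZ\subseteq\XXX$ be any closed substack. Every homogeneous element of
$R_\ZZZ$ has a positive power in the image of $R_\XXX\to R_\ZZZ$.
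\end{LeABC}

It is obtained in \S\ref{Se:Lift} by applying finite generation to the Rees
algebra of $\ZZZ$. Next, a flat base change of the ring
$C=\Gamma(\XXX,\OOO_\XXX)$ leads to a situation where $C$ is local and the
reduced closed fiber is a classifying stack $i\colon BG\to\XXX$. The Koszul
complex of the maximal ideal is both a perfect complex on $\XXX$ and a finite
extension of sheaves on $BG$, so it carries nilpotence from $BG$ back to
$\XXX$. We use this twice. Applied to the classes provided by Lemma
\ref{Le:Lift}, it shows that $V(i^*M)$ is the inverse image of $V(M)$; see
\S\ref{Se:Fiber}. Applied to the fiber of $\OOO_\XXX\to M\otimes M^\vee$, it
reduces \eqref{Eq:Formula} to the case of $BG$; see \S\ref{Se:Main}.

\subsubsection*{Comparison with the original proof}

In \cite[\S\S7--11]{Lau:Groupoids}, the fibers of both spectra over $\Spec C$
are compared with the spectra of the residual gerbes. This takes two noetherian
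inductions, one for universal homeomorphisms of cohomology rings and one for
Balmer spectra, each treating nilpotent ideals, regular elements and
localisations separately. It also takes Galois descent for non-neutral gerbes,
the surjectivity theorems of \cite{Balmer:Surjectivity}, and a criterion for a
bijective comparison map to be a homeomorphism. None of these steps occurs
here. In particular, we need not study the kernel of restriction to a fiber in
cohomology. The preparations in \S\ref{Se:Groupoids} do follow
\cite[\S\S3--6]{Lau:Groupoids}; we include their proofs, so that no result of
that paper is assumed.

\subsubsection*{Origin of the methods}

Lifting powers of cohomology classes by the Leibniz rule is an argument of
Benson and Habegger \cite{BH}, also used in \cite{Lau:DM,BBIKP,Lau:Groupoids}.
The case of Lemma \ref{Le:Lift} where $\ZZZ$ is cut out by a prime number is
part of \cite[Theorem 10.5]{Kallen}. Our use of the Rees algebra is modelled on
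the theorem on formal functions \cite[\S4.1]{EGA3}, and it is akin to the
stopping of spectral sequences in \cite{Evens,TvdK}. Koszul objects are a
standard tool of support theory, and the tensor nilpotence argument goes back
to \cite{Hopkins,Neeman,Thomason}. The idea of working over the points of
$\Spec C$ is taken from \cite{Lau:DM}.

\section{Preliminaries}

Elements and ideals of graded rings are homogeneous. For a morphism $f$ and an
object $M$ we abbreviate $f\otimes\id_M$ to $f\otimes M$.

\subsection{Comparison map, cohomological support}

Let $\TTT$ be an essentially small tensor triangulated category and
$R=\End^*(\One)$. The sets $\supp(M)=\{\PPP\mid M\notin\PPP\}$ form a basis of
closed subsets of $\Spc(\TTT)$. The map $\rho\colon\Spc(\TTT)\to\Spec^h(R)$ is
defined by
\begin{equation}
\label{Eq:rho}
a\in\rho(\PPP)\iff\cone(a)\notin\PPP.
\end{equation}
It is continuous and natural in $\TTT$, and it is surjective if $R$ is
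noetherian \cite[\S5 and Theorem 7.3]{Balmer:Spectra3}.

For $M\in\TTT$ let $\Ann(M)$ be the kernel of $R\to\End^*(M)$ and let
$V(M)=V(\Ann(M))$, a closed subset of $\Spec^h(R)$. Thus $\Fp\notin V(M)$ iff
$\Hom^*(N,M)_\Fp=0$ for all $N$. For an ideal $\Fa\subseteq R$ with chosen
generators $a_1,\ldots,a_r$ we put
\[
K(\Fa)=\cone(a_1)\otimes\ldots\otimes\cone(a_r).
\]
We say that $\TTT$ is noetherian if all $R$-modules $\Hom^*(N,M)$ are
noetherian. The next two lemmas are standard.

\begin{Lemma}
\label{Le:Koszul}
If $\TTT$ is noetherian, then $V(M\otimes K(\Fa))=V(M)\cap V(\Fa)$.
\end{Lemma}

\begin{proof}
It suffices to treat one generator $a$. By the long exact sequence,
$\Fp\notin V(M\otimes\cone(a))$ iff $a$ acts bijectively on $\Hom^*(N,M)_\Fp$
for all $N$. For $a\notin\Fp$ this always holds. For $a\in\Fp$ it holds iff all
these modules vanish, by the graded Nakayama lemma.
\end{proof}

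\subsection{Tensor nilpotence}

A morphism $f$ in a tensor triangulated category is called nilpotent on an
object $F$ if $f^{\otimes n}\otimes F=0$ for some $n\ge1$. For $f\in R$ this
means that a power of $f$ lies in $\Ann(F)$.

\begin{Lemma}
\label{Le:Nil}
The objects on which $f$ is nilpotent form a thick tensor ideal.
\end{Lemma}

\begin{proof}
Only extensions need an argument. Let $F'\to F\to F''\to F'[1]$ be an exact
triangle, and let $g\colon U\to U'$ and $h\colon W\to W'$ be tensor powers of
$f$ with $g\otimes F'=0$ and $h\otimes F''=0$. Then $U\otimes h\otimes F$
factors through $U\otimes W'\otimes F'$, so its composition with
$g\otimes W'\otimes F$ is zero. Hence $g\otimes h\otimes F=0$.
\end{proof}

\subsection{Two theorems on group cohomology}
\label{Se:Inputs}

For a finite group scheme $G$ over a field $k$, the category $\Perf(BG)$ is the
bounded derived category of finite dimensional representations, and
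$R_{BG}=H^*(G,k)$.

\begin{Thm}[Benson--Iyengar--Krause--Pevtsova]
\label{Th:Field}
If $M,N\in\Perf(BG)$ satisfy $V(N)\subseteq V(M)$, then $N$ lies in the thick
tensor ideal generated by $M$.
\end{Thm}

This is the stratification theorem \cite[\S10, Corollary 10.6]{BIKP}, restricted
to compact objects; see also \cite{FP}. In characteristic zero it is trivial,
since by semisimplicity $\One$ is a direct summand of $M\otimes M^\vee$ for
$M\ne0$.

\begin{Thm}[van der Kallen {\cite[Theorem 10.5]{Kallen}}]
\label{Th:Kallen}
Let $\GL_d$ act on a finitely generated commutative algebra $S$ over a
noetherian ring $\Lambda$. Assume that some positive integer annihilates the
torsion subgroup of $H^*(\GL_d,S)$. Then $H^*(\GL_d,S)$ is a finitely generated
$\Lambda$-algebra, and $H^*(\GL_d,F)$ is a noetherian module over it for every
equivariant finite $S$-module $F$.
\end{Thm}

\section{Well-nigh affine stacks}
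\label{Se:Groupoids}

From now on $\XXX$ is a well-nigh affine stack with a surjective finite locally
free morphism $\pi\colon Y=\Spec A\to\XXX$. After replacing open and closed
parts of $Y$ by several copies of themselves, $\pi$ has constant degree
$d\ge1$. Any stack that is affine over $\XXX$ inherits such a covering. We
write $R=R_\XXX$ and $C=R^0=\Gamma(\XXX,\OOO_\XXX)\subseteq A$.

By \cite[Expos\'e V, Th\'eor\`eme 4.1]{SGA3}, the ring $A$ is integral over
$C$, the fibers of $Y\to\Spec C$ are the orbits of the groupoid
$Y\times_\XXX Y\rightrightarrows Y$, and $\XXX=\Spec C$ if $\XXX$ has trivial
inertia. Since $\XXX$ is quasi-compact with affine diagonal, the bounded part
of $D_{\qc}(\XXX)$, which contains $\Perf(\XXX)$, is $D^b(\Qcoh(\XXX))$; see
\cite[Theorem C.1]{HNR}.

\subsection{The regular representation}

Three basic facts come from the vector bundle $\EEE=\pi_*\OOO_Y$ of rank $d$.

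\begin{Lemma}
\label{Le:Basic}
The stack $\XXX$ has the following properties.
\begin{enumerate}
\item
\label{It:GL}
There is a ring $S$ with an action of $\GL_d$ such that
$\XXX\cong[\Spec S/{\GL_d}]$.
\item
\label{It:d}
We have $d\cdot H^n(\XXX,F)=0$ for all $F\in\Qcoh(\XXX)$ and $n>0$.
\item
\label{It:Strict}
Every perfect complex is isomorphic to a bounded complex of vector bundles.
\end{enumerate}
\end{Lemma}

\begin{proof}
\eqref{It:GL} The frame bundle of $\EEE$ is affine over $\XXX$, hence well-nigh
affine, and it suffices to see that it has trivial inertia. Let $g$ be an
automorphism of $x\in\XXX(U)$ which acts trivially on $x^*\EEE$, and therefore
on $U\times_\XXX Y$. This scheme classifies points $y$ of $Y$ with an
isomorphism $x\cong\pi(y)$, and $g$ acts by composition. So $g$ becomes the
identity over the fppf covering $U\times_\XXX Y\to U$, and thus $g=\id$.

\eqref{It:d} The group $H^n(\XXX,\EEE\otimes F)=H^n(Y,\pi^*F)$ vanishes for
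$n>0$, and the unit and trace of the algebra $\EEE$ give a factorisation
$F\to\EEE\otimes F\to F$ of multiplication by $d$.

\eqref{It:Strict} The functor $\Hom(\EEE^\vee,-)=\Gamma(Y,\pi^*-)$ is exact and
faithful, so $\EEE^\vee$ is a projective generator of $\Qcoh(\XXX)$. The top
cohomology sheaf of a perfect complex $M$ is of finite type, so it is covered
by a map to $M$ from a shifted finite sum of copies of $\EEE^\vee$. Passing to
the cone and repeating, we resolve $M$ by a bounded above complex of vector
bundles. Since $\pi^*M$ has finite Tor-dimension, the truncation $\tau_{\ge n}$
of this resolution consists of vector bundles for $n\ll0$.
\end{proof}

\subsection{Finiteness and base change}

By Lemma \ref{Le:Basic}, for $M,N\in\Perf(\XXX)$ we can represent
$M^\vee\otimes N$ by a bounded complex $P$ of equivariant finite projective
$S$-modules. Then
\begin{equation}
\label{Eq:Hom}
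\Hom^*(M,N)=H^*(\GL_d,P),
\end{equation}
which is computed by the Hochschild complex \cite[I.4]{Jantzen}. This complex
commutes with filtered colimits and with tensor products over $C$. In
particular, if $C\to C'$ is flat and a prime denotes base change to $C'$, then
\begin{equation}
\label{Eq:Flat}
\Hom^*(M',N')=\Hom^*(M,N)\otimes_CC'.
\end{equation}

\begin{Prop}
\label{Pr:Noeth}
If $\XXX$ is of finite type over a noetherian ring, then $\Perf(\XXX)$ is
noetherian. In particular, the rings $R$ and $C$ are noetherian.
\end{Prop}

\begin{proof}
The ring $S$ is of finite type over the same noetherian ring. Its ideal of
$\ZZ$-torsion elements is finitely generated, so the torsion of
$R^0\subseteq S$ is killed by one positive integer, while $R^{>0}$ is killed by
$d$. Now apply Theorem \ref{Th:Kallen} to the terms of $P$ in \eqref{Eq:Hom}.
\end{proof}

\subsection{Reduction to finite type}

\begin{Lemma}
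\label{Le:Approx}
Theorem \ref{Th:Main} follows from its special case where $\XXX$ is of finite
type over $\ZZ$.
\end{Lemma}

\begin{proof}
Representations of $\GL_d$ are locally finite, so $S$ is a filtered union of
finitely generated $\GL_d$-stable subrings $S_j$. Put
$\XXX_j=[\Spec S_j/{\GL_d}]$. Vector bundles on $\XXX$, their homomorphisms,
and equations between these are given by finitely many data over $S$, so they
descend to some $\XXX_j$. Together with Lemma
\ref{Le:Basic}\,\eqref{It:Strict} and \eqref{Eq:Hom}, this gives
$\Perf(\XXX)=\varinjlim\Perf(\XXX_j)$. A prime ideal in a filtered colimit, of
rings or of tensor triangulated categories, is a compatible system of prime
ideals, and basic closed sets come from a finite stage. Hence
$\rho_\XXX=\varprojlim\rho_{\XXX_j}$ as maps of topological spaces.

It remains to see that $\XXX_j$ is well-nigh affine for large $j$. The algebra
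$\EEE$ corresponds to an equivariant $S$-algebra $T$ with
$Y=[\Spec T/{\GL_d}]$. For large $j$ it descends to compatible equivariant
$S_j$-algebras $T_j$, locally free of rank $d$, and $T$ is their union. The
torsor $\Spec T\to Y$ is the pullback of a torsor $\Spec\tilde T\to\tilde Y$
with $\tilde Y$ affine and of finite type over $\ZZ$. For large $j$ the
equivariant homomorphism $\tilde T\to T$ lands in $T_j$. Then the covering
$[\Spec T_j/{\GL_d}]$ of $\XXX_j$ is affine over $\tilde Y$, so it is an affine
scheme.
\end{proof}

\section{Lifting of cohomology classes}
\label{Se:Lift}

In this section we prove Lemma \ref{Le:Lift}. The point is that liftability to
$\XXX$ can be tested on one infinitesimal neighborhood of $\ZZZ$, the same for
all cohomological degrees.

\begin{proof}[Proof of Lemma \ref{Le:Lift}]
We write $\OOO=\OOO_\XXX$ and $H^*(F)=H^*(\XXX,F)$. Let $J\subseteq\OOO$ be the
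ideal of $\ZZZ$, with $J^n=\OOO$ for $n\le0$. The extended Rees algebra
\[
\BBB=\bigoplus_{n\in\ZZ}J^nu^{-n}\subseteq\OOO[u,u^{-1}]
\]
is of finite type over $\OOO$. By Proposition \ref{Pr:Noeth} for the stack
$\Spec_\XXX(\BBB)$, the ring $H^*(\BBB)=\bigoplus_nH^*(J^n)$ is noetherian.
Hence $u^{c}$ and $u^{c+1}$ have the same annihilator in this ring for some
$c\ge0$. Since $u$ acts by the natural maps $H^*(J^{n})\to H^*(J^{n-1})$, every
element of $H^*(J^{c+1})$ which vanishes in $H^*(\OOO)$ vanishes already in
$H^*(J)$. This applies to the boundary of any class in $H^*(\OOO/J^{c+1})$.
Therefore a class in $R_\ZZZ=H^*(\OOO/J)$ which lifts to $H^*(\OOO/J^{c+1})$
has zero boundary in $H^*(J)$, and so it lifts to $H^*(\OOO)$.

For $n\ge1$ the kernel of $\OOO/J^{n+1}\to\OOO/J^n$ has square zero. By the
Leibniz rule for cochains, the boundary map
$\delta\colon H^*(\OOO/J^n)\to H^{*+1}(J^n/J^{n+1})$ is a graded derivation.
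For a class $b$ of even degree, graded commutativity and Lemma
\ref{Le:Basic}\,\eqref{It:d} give
\[
\delta(b^d)=d\,b^{d-1}\delta(b)=0,
\]
so $b^d$ lifts to $H^*(\OOO/J^{n+1})$. It follows that for every $b\in R_\ZZZ$
the power $b^{2d^c}$ lifts to $H^*(\OOO/J^{c+1})$, and hence to $R$.
\end{proof}

\section{The closed fiber}
\label{Se:Fiber}

In this section we assume that $C$ is a noetherian local ring with maximal
ideal $\Fm$ and residue field $k$, that $\XXX$ is of finite type over $C$, and
that there is a homomorphism of $C$-algebras $A\to k$. The latter defines a
$k$-point $x$ of the closed fiber $\XXX_k$. Let $G$ be its automorphism group
scheme and let $i\colon BG\to\XXX$ be the natural morphism.

\begin{Lemma}
\label{Le:BG}
The group scheme $G$ is finite over $k$, and $BG\to\XXX_k$ is a closed
immersion with nilpotent ideal.
\end{Lemma}

\begin{proof}
The ring $A$ is integral and of finite type over $C$, so $Y_k$ is finite over
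$k$. The same holds for the fiber $Y_x$ of $\pi$ over $x$, and for its closed
subscheme $G$. The base change of the monomorphism $BG\to\XXX_k$ to $Y_k$ is
the orbit map $Y_x/G\to Y_k$, where $G$ acts freely on $Y_x$. As a monomorphism
of finite $k$-schemes, it is a closed immersion. It is surjective because the
points of $Y_k$ form a single orbit, so its ideal is nilpotent.
\end{proof}

Let $K(\Fm)\in\Perf(\XXX)$ be the Koszul complex on a finite set of generators
of $\Fm$.

\begin{Lemma}
\label{Le:Detect}
Let $f$ be a morphism and $M$ an object of $\Perf(\XXX)$. If $i^*f$ is
nilpotent on $i^*M$, then $f$ is nilpotent on $M\otimes K(\Fm)$.
\end{Lemma}

\begin{proof}
The cohomology sheaves of $K(\Fm)$ are killed by $\Fm$, hence by a power of the
ideal of $BG$. Thus $K(\Fm)$ is a finite iterated extension in $D_{\qc}(\XXX)$
of shifts of sheaves $i_*N$ with $N\in\Qcoh(BG)$. The projection formula
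identifies $f^{\otimes n}\otimes M\otimes i_*N$ with
$i_*((i^*f)^{\otimes n}\otimes i^*M\otimes N)$, which is zero for large $n$. We
conclude by Lemma \ref{Le:Nil}, applied in $D_{\qc}(\XXX)$.
\end{proof}

This yields an analogue of the subgroup theorem of Avrunin and Scott \cite{AS}.

\begin{Prop}
\label{Pr:Restrict}
For $M\in\Perf(\XXX)$, the set $V(i^*M)$ is the inverse image of $V(M)$ under
$\Spec^h(R_{BG})\to\Spec^h(R)$.
\end{Prop}

\begin{proof}
Let $\Fq\in\Spec^h(R_{BG})$ have image $\Fp$; note that $\Fm\subseteq\Fp$.
Since $i^*$ maps $\Ann(M)$ to $\Ann(i^*M)$, the condition $\Fq\in V(i^*M)$
implies $\Fp\in V(M)$. Conversely, assume that some $b\notin\Fq$ annihilates
$i^*M$. Replacing $b$ by a power, we have $b=i^*a$ with $a\in R\setminus\Fp$ by
Lemma \ref{Le:Lift}. By Lemma \ref{Le:Detect}, a power of $a$ annihilates
$M\otimes K(\Fm)$. So $\Fp$ does not lie in $V(M\otimes K(\Fm))$, which equals
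$V(M)\cap V(\Fm R)$ by Lemma \ref{Le:Koszul}. Hence $\Fp\notin V(M)$.
\end{proof}

\section{Main result}
\label{Se:Main}

\begin{Thm}
\label{Th:Formula}
Let $\XXX$ be well-nigh affine and of finite type over a noetherian ring. Let
$\PPP\in\Spc(\Perf(\XXX))$ and $\Fp=\rho_\XXX(\PPP)$. A perfect complex $M$
lies in $\PPP$ iff $\Fp\notin V(M)$.
\end{Thm}

\begin{proof}
By \eqref{Eq:rho}, the elements of $R\setminus\Fp$ become invertible in the
tensor triangulated category $\Perf(\XXX)/\PPP$. If one of them annihilates
$M$, then $M$ is zero in this quotient, so $M\in\PPP$.

For the converse assume that $\Fp\in V(M)$. Put $\Fp_0=\Fp\cap C$, and let
$K=K(\Fp)$ and $L=K(\Fp_0)$, the latter formed with generators of $\Fp_0$ in
$C$. Then $K\otimes L\notin\PPP$ by \eqref{Eq:rho}, since $\PPP$ is prime, and
$V(K)=V(\Fp)\subseteq V(M)$ by Lemma \ref{Le:Koszul}. Complete the coevaluation
of $M$ to an exact triangle
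\[
I\xrightarrow{\;\xi\;}\OOO_\XXX\longrightarrow M\otimes M^\vee
\longrightarrow I[1].
\]
We have $\xi\otimes M=0$ because $M\to M\otimes M^\vee\otimes M$ is a split
monomorphism. We claim that
\begin{equation}
\label{Eq:Claim}
s\cdot\xi^{\otimes n}\otimes K\otimes L=0
\qquad\text{for some $s\in C\setminus\Fp_0$ and $n\ge1$.}
\end{equation}
This finishes the proof: if $M$ were in $\PPP$, both $s$ and $\xi$ would be
invertible in $\Perf(\XXX)/\PPP$, and \eqref{Eq:Claim} would force
$K\otimes L\in\PPP$.

Since $C\subseteq A$ is a finite extension, there is a point of $Y$ over
$\Fp_0$, and its residue field $k$ is finite over that of $\Fp_0$. Choose a
finite free $C_{\Fp_0}$-algebra $C'$ with $C'/\Fp_0C'=k$, by writing $k$ as a
tower of simple extensions and lifting the minimal polynomials to monic
polynomials. Then $C'$ is noetherian and local with maximal ideal
$\Fm=\Fp_0C'$. Let a prime denote base change to $C'$. By \eqref{Eq:Flat} we
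have $\Gamma(\XXX',\OOO_{\XXX'})=C'$. So $\XXX'$ satisfies the assumptions of
\S\ref{Se:Fiber}, which gives $i\colon BG\to\XXX'$, and $L'=K(\Fm)$.

By \eqref{Eq:Flat} and flatness, $\Ann(M')=\Ann(M)\otimes_CC'$, so $V(M')$ is
the inverse image of $V(M)$, and likewise for $K$. Thus $V(K')\subseteq V(M')$,
and Proposition \ref{Pr:Restrict} gives $V(i^*K')\subseteq V(i^*M')$. By
Theorem \ref{Th:Field}, $i^*K'$ lies in the thick tensor ideal generated by
$i^*M'$. Since $i^*\xi'\otimes i^*M'=0$, Lemma \ref{Le:Nil} shows that
$i^*\xi'$ is nilpotent on $i^*K'$. By Lemma \ref{Le:Detect}, $\xi'$ is
nilpotent on $K'\otimes L'$. As $C'$ is faithfully flat over $C_{\Fp_0}$, this
implies \eqref{Eq:Claim}, using \eqref{Eq:Flat} once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Main}]
By Lemma \ref{Le:Approx} we may take $\XXX$ of finite type over $\ZZ$. Then $R$
is noetherian by Proposition \ref{Pr:Noeth}, so the continuous map $\rho_\XXX$
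is surjective. By Theorem \ref{Th:Formula} it is injective, and it maps each
basic closed set $\supp(M)$ onto the closed set $V(M)$. Hence it is a
homeomorphism.
\end{proof}

\end{document}
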